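# Cluster-robust inference with a single treated cluster without normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies inference with one treated cluster and a fixed number of controls whose error distributions are unknown and unequal. Existing tests for this setting need normally distributed cluster-level estimators. We give a closed-form confidence band that is valid in finite samples when the control errors are symmetric and unimodal, with no moment conditions. It requires only that the tails of the treated error be bounded by the average tails of the rescaled control errors. It allows any number of outcomes, unknown local dependence between controls, and some controls that violate parallel trends. For independent scalar estimators, we find the exact size of an order-statistic interval and show that the ordinary placebo test remains valid after a simple rescaling. Without tail restrictions, 19 controls are necessary for a 5% test and 21 are sufficient. With log-concave errors, two suffice at any level. The band is asymptotically as short as possible. A variant covers skewed errors and, with pre-treatment data and a common error shape, needs no bound on relative scales.

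**Keywords:** Cluster-robust inference, single treated cluster, placebo test, heteroskedasticity, difference-in-differences.

## 1 Introduction

Many difference-in-differences studies evaluate a policy adopted by one state. The treated state yields a single estimate, so its uncertainty has to be inferred from the controls. These differ from the treated state and from one another in size and volatility, and there are rarely more than fifty of them.

The methods that extrapolate across clusters fall into three groups; see Alvarez, Ferman and Wüthrich (2025) for a survey.

- Conley and Taber (2011), Ferman and Pinto (2019) and Alvarez and Ferman (2023) allow non-normal errors. They need the number of controls to diverge, and any heteroskedasticity must be estimable.
- Placebo and conformal methods have finite-sample guarantees (Abadie, Diamond and Hainmueller, 2010; Lei and Sudijono, 2024; Liu and Xu, 2026). These rest on randomized assignment or on exchangeable errors.
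- Hagemann (2024) and Lau and Li (2025) allow a fixed number of controls and unknown heteroskedasticity, subject to a bound on relative variances. They need every cluster-level estimator to be normal, at least in the limit.

Normality in the third group comes from a central limit theorem within clusters. A shock that hits a whole state does not average out, and such shocks are a main reason for clustering. The effect on size can be large. With many controls and identically distributed symmetric unimodal errors, Gauss's inequality shows that the worst-case rejection rate of a nominal 5% $t$-test tends to $4/(9\cdot1.96^2)=11.6\%$.

This paper allows a fixed number of controls, unknown heteroskedasticity and unknown error distributions together. The closest work is Lau and Li (2025), who compute the worst-case size of the $t$-test under normality. We go beyond it in four ways. First, the errors may have different shapes and arbitrarily heavy tails. Second, the heterogeneity condition is weaker: in a scale family, a harmonic mean of control scales replaces their minimum. Third, the controls may be locally dependent, and those exempt from the heterogeneity condition may be arbitrarily biased. Fourth, we obtain simultaneous bands for event studies. We also prove lower bounds on the number of controls and on the width that any procedure needs.

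The $t$-test remains preferable when normality is credible and controls are few. Our interval for very few controls is conservative.

The quadratic-form method of Bakirov and Székely (2006) and Lau and Li (2025) is specific to normal errors. We start instead from order-statistic and conformal prediction intervals (Wilks, 1941; Vovk, Gammerman and Shafer, 2005). Two obstacles arise. Rescaling a control requires its center, which is unknown, and we use Anderson's (1955) inequality to show that an estimated center errs in the safe direction. Exchangeability also fails, and we replace it by a leave-neighborhood-out count, in the spirit of Barber et al. (2021). Comparing dispersions through tail probabilities is due to Birnbaum (1948), and Pratt (1964) studied rank tests under unequal dispersions. Comparisons of heterogeneous samples with their average distribution go back to Hoeffding (1956) and Sen (1970).

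Section 2 gives examples and Section 3 the procedure. Section 4 contains the theory. Section 5 treats skewed errors and unrestricted scales, and Section 6 concludes. All proofs are in the appendix.

## 2 Motivating examples

Clusters $1,\dots,m$ are controls and cluster $m+1$ is treated. We observe estimators in $\mathbb R^d$,
$$
\hat\theta_j=\mu+\varepsilon_j\quad(j\le m),\qquad \hat\theta_{m+1}=\mu+\Delta+\varepsilon_{m+1}.
$$
The target is $\Delta$, and $\mu$ is unknown.

**Example 1 (Difference-in-differences).** Let $Y_{jt}=\alpha_j+\lambda_t+\Delta\,1[j=m+1,t=2]+U_{jt}$ for $t=1,2$, and $\hat\theta_j=Y_{j2}-Y_{j1}$. Then $\varepsilon_j=U_{j2}-U_{j1}$. If $(U_{j1},U_{j2})$ is exchangeable with a log-concave density, then $\varepsilon_j$ is symmetric and unimodal, even when the shocks are skewed.

**Example 2 (Unequal cluster sizes).** In Ferman and Pinto (2019), $\varepsilon_j$ is distributed as $(A+B/N_j)^{1/2}\xi$, where $N_j$ is the cluster size. For all $A,B\ge0$, the treated scale is at most $\rho_j=\max\{1,(N_j/N_{m+1})^{1/2}\}$ times that of control $j$. Our procedure uses only these bounds, so $A$ and $B$ need not be estimated.

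**Example 3 (Event studies).** Let $\hat\theta_j$ collect the changes in the outcome between a base period and $d$ other periods. Then $\Delta$ is the path of effects. The coordinates of $\varepsilon_j$ may be serially dependent and nonstationary.

## 3 Inference procedure

### 3.1 Assumptions

Write $\|\cdot\|$ for the maximum norm. A *box* is a product of $d$ compact intervals. The researcher specifies integers $k\ge1$ and $D\ge0$. Let $n=m-k+1$.

**Assumption 1.** There is a set $\mathcal G$ of $n$ controls such that $\varepsilon_{m+1}$ is independent of $(\varepsilon_j)_{j\in\mathcal G}$. There is a graph on $\mathcal G$, with degrees at most $D$, such that each $\varepsilon_j$ is independent of $(\varepsilon_i)_{i\in S_j}$. Here $S_j\subset\mathcal G\setminus\{j\}$ is the set of non-neighbors of $j$.

Neither $\mathcal G$ nor the graph needs to be known. The other $k-1$ controls are unrestricted. They may follow different trends, receive spillovers, or be correlated with the treated cluster. Full independence corresponds to $k=1$ and $D=0$.

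Call $\varepsilon$ *symmetric unimodal* if $\varepsilon\overset d=-\varepsilon$ and $t\mapsto P[\varepsilon\in tv+B]$ is nonincreasing on $t\ge0$, for every vector $v$ and every box $B$ centered at zero. Anderson (1955) proved this for every even density with convex upper level sets. It is preserved by mixtures. For $d=1$ it is the usual notion: $\varepsilon$ is symmetric and $P[|\varepsilon|\le x]$ is concave on $x\ge0$.

**Assumption 2.** For $j\in\mathcal G$, $\varepsilon_j$ is symmetric unimodal.

**Assumption 3.** For given $\rho_1,\dots,\rho_m\ge1$ and every box $B$ containing zero,
$$
P[\varepsilon_{m+1}\notin B]\le\frac1n\sum_{j\in\mathcal G}P[\rho_j\varepsilon_j\notin B].
$$

To interpret Assumption 3, suppose $\varepsilon_j\overset d=\sigma_j\xi$ for a symmetric unimodal $\xi$. It then holds if $\sigma_{m+1}\le\rho_j\sigma_j$ for all $j\in\mathcal G$. For $d=1$, $P[\sigma\xi\notin B]$ is convex and nonincreasing in $1/\sigma$. By Jensen's inequality, it therefore suffices that
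$$
\sigma_{m+1}\le\Big(\frac1n\sum_{j\in\mathcal G}\frac1{\rho_j\sigma_j}\Big)^{-1}.
$$
Lau and Li (2025) assume independent normal errors with $\sigma_{m+1}\le\rho\sigma_{(k)}$. For $\rho\ge1$ this is a special case, in which $\mathcal G$ holds the $n$ noisiest controls. Section 5 allows $\rho<1$.

### 3.2 Algorithm

Let $h=\lfloor(n-1)/2\rfloor-D$ and $\bar\rho=\max_j\rho_j$. With $K(u)=\log2+u\log u+(1-u)\log(1-u)$, define
$$
\beta_r=2d\exp\Big\{-\frac{n}{D+1}K\Big(\frac{r-1}{n}\Big)\Big\},\qquad \alpha_r=\frac{r+D}{n}+\beta_r .
$$

**Algorithm 1.** *Inputs:* a level $\alpha\in(0,\frac12)$, the parameters $k,D,\rho_1,\dots,\rho_m$, and the estimators.

- **Step 1 (Center).** For each coordinate $t$, let $a_t$ and $b_t$ be the $h$-th smallest and $h$-th largest of $\hat\theta_{1t},\dots,\hat\theta_{mt}$. Set $c_t=(a_t+b_t)/2$ and $w_t=(b_t-a_t)/2$.
- **Step 2 (Critical value).** Take the largest $r\in\{1,\dots,h\}$ with $\alpha_r\le\alpha$. Let $Q$ be the $r$-th largest of the scores
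$$
z_j=\rho_j\max_t\big(|\hat\theta_{jt}-c_t|+w_t\big),\qquad j\le m.
$$
- **Step 3 (Decision).** Report the band
$$
\hat\theta_{m+1,t}-c_t\ \pm\ (Q+\bar\rho w_t),\qquad t=1,\dots,d,
$$
and reject $\Delta=0$ if the band excludes zero.

If no $r$ is admissible, report $\mathbb R^d$.

### 3.3 Computing the *p*-value and sensitivity to $\rho$

The bands shrink and $\alpha_r$ grows as $r$ increases. A valid $p$-value is therefore the smallest $\alpha_r$ whose band excludes zero, or one if there is none. With a common $\rho_j=\rho$, the half-widths are proportional to $\rho$. The value of $\rho$ at which a rejection is overturned is thus the largest ratio of an absolute estimate to its half-width at $\rho=1$.

## 4 Theory

### 4.1 Valid test

**Theorem 1.** *Under Assumptions 1–3, for every $1\le r\le h$, the band in Algorithm 1 fails to contain $\Delta$ with probability at most*
$$
\frac{r+D}{n}+\beta_r .
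$$

The term $\beta_r$ is exponentially small in $n/(D+1)$. With $D=0$, $r=1$ and $n=21$, the bound is $1/21+d\,2^{-20}$, which is below 5% for up to 2,000 outcomes. In the leading term, the unknown center and the number of outcomes cost nothing, and dependence costs $D/n$.

### 4.2 Exact size for independent scalar estimators

Sharper results hold in the direct nonparametric analogue of the Lau–Li model.

**Assumption 4.** Assumption 1 holds with $d=1$ and $D=0$. The errors $\varepsilon_j$, $j\in\mathcal G\cup\{m+1\}$, are symmetric unimodal. For a given $\rho\ge1$, $P[|\varepsilon_{m+1}|>x]\le P[\rho|\varepsilon_j|>x]$ for all $x\ge0$ and $j\in\mathcal G$.

For an interval $I$, let $I^\rho$ be the interval with the same midpoint and $\rho$ times the length. Let $\hat\theta_{(1)}\le\dots\le\hat\theta_{(m)}$ be the ordered control estimates.

**Theorem 2.** *Let $1\le r\le(n+1)/2$ and $I_r=[\hat\theta_{(r)},\hat\theta_{(m+1-r)}]$. For every $\rho\ge1$, the maximum over all distributions satisfying Assumption 4 is*
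$$
\max P\big[\Delta\notin\hat\theta_{m+1}-I_r^\rho\big]=\frac{2r}{n+1}.
$$
*It is attained by uniform errors.*

The ordinary placebo test rejects when the treated cluster is among the $r$ clusters farthest from the mean of all $m+1$. Let $A_r$ be the set of values of the treated estimate at which it does not reject, and let $\bar\theta$ be the control mean. Control $j$ is at least as far from the overall mean as a treated value $y$ exactly when $y$ lies between $\hat\theta_j$ and $\bar\theta-\frac{m+1}{m-1}(\hat\theta_j-\bar\theta)$. These $m$ intervals all contain $\bar\theta$. Hence $A_r$, the set of points lying in at least $r$ of them, is an interval.

**Theorem 3.** *Let Assumption 4 hold with $k=1$ and $m\ge3$. Suppose $|\varepsilon_{m+1}|/\rho$ and $|\varepsilon_j|$ have densities $f$ and $f_j$ with $f_j(a)f(b)\ge f_j(b)f(a)$ for all $a>b>0$ and $j\le m$. Then, for $1\le r\le m$,*
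$$
P\big[\Delta\notin\hat\theta_{m+1}-A_r^\rho\big]\le\frac r{m+1}+1[r\ge2]\;P\big[\mathrm{Bin}(m,\tfrac12)\le r-1\big].
$$

The likelihood ratio condition holds in any symmetric log-concave or Student scale family with $\sigma_{m+1}\le\rho\sigma_j$. In particular, the unmodified placebo test keeps its level, up to the binomial term, when the treated cluster is the least noisy.

### 4.3 The number of control clusters

The next theorem shows that the requirement on $n$ in Theorem 1 cannot be avoided.

**Theorem 4.** *Consider any test of $\Delta=0$ whose rejection probability tends to one as $\|\hat\theta_{m+1}\|\to\infty$, for each fixed value of the control estimates. Its size under Assumptions 1–3 is at least*
$$
\frac1{\lceil n/(D+1)\rceil+1}\ \ge\ \frac{D+1}{n+2D+1}.
$$
*The bound with $D=0$ also holds under the conditions of Theorem 2 or Theorem 3.*

This nearly matches the term $(D+1)/n$ in Theorem 1 with $r=1$. For independent clusters at the 5% level, 19 controls are necessary. Under the conditions of Theorem 3, 19 are also sufficient.

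The lower bound uses very heavy tails. Log-concavity removes the obstacle, so normality is not needed even with two controls.

**Theorem 5.** *Let Assumption 4 hold with $n\ge2$, and let each $\varepsilon_j$, $j\in\mathcal G$, have a log-concave density. For $\lambda>0$, put $u=\log(1+1/\lambda)$. Then, for every $v>u$,*
$$
P\big[\Delta\notin\hat\theta_{m+1}-I_1^{\rho(1+2\lambda)}\big]\le\frac1{v-u}\int_0^vp(s)\,ds,
\qquad p(s)=\frac2{n+1}\prod_{i=2}^n\frac{i(e^s-1)}{i(e^s-1)+1}.
$$

With $v=2u$ the bound is $O(\lambda^{-(n-1)})$ as $\lambda\to\infty$, so every level is attainable. This is the order of the Student tail with $n-1$ degrees of freedom. The constant is not sharp.

### 4.4 Length of the confidence interval

Let $H(x)=n^{-1}\sum_{j\in\mathcal G}P[\rho_j\|\varepsilon_j\|\le x]$, and let $q$ be its $(1-\alpha)$-quantile.

**Theorem 6.** *Suppose Assumptions 1 and 2 hold.*

*(i) Let $C$ be a box computed from the controls, with largest half-width $L$. If $\hat\theta_{m+1}-C$ has coverage at least $1-\alpha$ whenever Assumption 3 holds, then $E[H(L)]\ge1-\alpha$. If $d=1$, then $E[L]\ge q$. This holds even if $C$ may depend on $\mu$ and the control distributions.*

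*(ii) Let $m\to\infty$ with $d$ fixed, $\bar\rho$ bounded and $k+D=o(m)$. Suppose $H\to H_\infty$ pointwise, where $H_\infty(q_\infty-\delta)<1-\alpha<H_\infty(q_\infty+\delta)$ for all $\delta>0$. Then every half-width in Algorithm 1 converges in probability to $q_\infty$.*

*(iii) Let $d=k=1$, $\rho_j=\rho$, and let the control errors be i.i.d. with a log-concave density. If $r=\lfloor\alpha(m+1)/2\rfloor\ge1$, the expected half-length of $I_r^\rho$ is at most*
$$
q\cdot\frac{\log\{(m+\frac12)/(2r-1)\}}{\log(1/\alpha)}=q\{1+O(1/m)\}.
$$

By (i), no valid band of this form can have $L$ converge to a limit below $q_\infty$. By (iii), the price of not knowing the distribution is of order $1/m$, like the price of estimating a normal variance. For example, take 39 standard normal controls, $\rho=1$ and $\alpha=0.05$. The interval in Theorem 2 has expected half-length about 2.15, compared with 2.04 for the $t$-interval.

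## 5 Skewed errors and unrestricted scales

Assumption 2 and the restriction $\rho_j\ge1$ can be dropped by searching over a confidence set for $\mu$, following Berger and Boos (1994).

**Theorem 7.** *Let Assumption 1 hold, and let each coordinate of $\varepsilon_j$, $j\in\mathcal G$, have median zero. Let $s_1,\dots,s_{m+1}:\mathbb R^d\to[0,\infty]$ be known measurable functions with*
$$
P[s_{m+1}(\varepsilon_{m+1})>x]\le\frac1n\sum_{j\in\mathcal G}P[s_j(\varepsilon_j)>x]\quad\text{for all }x.\tag{1}
$$
*Fix $1\le r<n-D$ and $1\le\ell\le n/2$. Let $M$ be the box bounded in each coordinate by the $\ell$-th smallest and $\ell$-th largest control estimates. Let $Q(\nu)$ be the $r$-th largest of $s_j(\hat\theta_j-\nu)$, $j\le m$. Then*
$$
\big\{\delta:\ s_{m+1}(\hat\theta_{m+1}-\delta-\nu)\le Q(\nu)\text{ for some }\nu\in M\big\}
$$
*fails to contain $\Delta$ with probability at most $(r+D)/n+\beta_\ell$.*

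The choice $s_j=\rho_j\|\cdot\|$ and $s_{m+1}=\|\cdot\|$ allows skewed errors and any $\rho_j>0$. Parallel trends are then assumed for medians.

In Example 3, suppose instead that $\varepsilon_j\overset d=\sigma_j\xi$, where the coordinates of $\xi$ have median zero. Take $s_j(x)=\|x_{\rm post}\|/\|x_{\rm pre}\|$, a ratio of the type used by Abadie, Diamond and Hainmueller (2010), with value $\infty$ when $x_{\rm pre}=0$. Then (1) holds with equality for all positive scales. Imposing $\delta_{\rm pre}=0$ gives a finite-sample confidence set that needs no bound on relative heterogeneity and no stationarity.

## 6 Conclusion

Inference with one treated cluster, finitely many controls and unknown heteroskedasticity does not require normality. Without tail restrictions, about $1/\alpha$ independent controls are necessary and sufficient. With log-concave errors, two are enough. The sharp critical value in the log-concave case remains open.

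## Appendix A: Technical lemmas

**Lemma 1.** *Given numbers $(y_j)_{j\in\mathcal G}$, call $j$ exceptional if fewer than $r$ indices $i\in S_j$ have $y_i\ge y_j$. At most $r+D$ indices are exceptional.*

*Proof.* Take an exceptional $j$ with the smallest $y_j$. Every exceptional index is $j$ itself, one of its at most $D$ neighbors, or one of at most $r-1$ indices in $S_j$. ∎

**Lemma 2.** *Under Assumption 1, suppose each coordinate of $\varepsilon_j$, $j\in\mathcal G$, has median zero, and let $1\le r\le n/2$. Consider the event that, for some coordinate $t$ and some sign, fewer than $r$ indices $j\in\mathcal G$ have $\pm\varepsilon_{jt}\ge0$. Its probability is at most $\beta_r$.*

*Proof.* We use the coloring argument of Janson (2004). Fix $t$ and the sign, and let $N$ be the count. Color the graph with $D+1$ colors, so that the errors within each color class are mutually independent. For $\tau\ge0$, Hölder's inequality across the classes gives
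$$
E\,e^{-\tau N/(D+1)}\le\{(1+e^{-\tau})/2\}^{n/(D+1)}.
$$
Markov's inequality, optimized over $\tau$, gives $P[N\le r-1]\le\beta_r/(2d)$. Sum over $t$ and the two signs. ∎

**Lemma 3.** *If $\varepsilon$ is symmetric unimodal, $B$ is a box centered at zero and $\rho\ge1$, then for every $c$,*
$$
P[\rho\varepsilon\notin c+B]\le P[\rho(\varepsilon-c)\notin B].
$$
*In particular, for $d=1$, $P[\rho\varepsilon\notin I^\rho]\le P[\varepsilon\notin I]$ for every compact interval $I$. Moreover, $I\subset J$ implies $I^\rho\subset J^\rho$.*

*Proof.* The complementary events are $\varepsilon\in c/\rho+B/\rho$ and $\varepsilon\in c+B/\rho$. The first is at least as likely, by definition. For the last claim, $I^\rho$ extends each end of $I$ by $(\rho-1)/2$ times its length. ∎

## Appendix B: Proofs of the theorems

Our procedures are translation equivariant, so we set $\mu=0$.

### B.1 Proof of Theorem 1

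Fix $r$, $h$ and $\bar\rho$. For a set $S$ of controls, compute $a_S,b_S,c_S,w_S$, the scores $z_i(S)$ and $Q_S$ from $S$ alone. Put
$$
B_S=\{x:|x_t|\le Q_S+\bar\rho w_{S,t}\text{ for all }t\},\qquad C_S=c_S+B_S.
$$
The band misses $\Delta$ exactly when $\varepsilon_{m+1}\notin C_{\{1,\dots,m\}}$.

First, we find a common center. Let $e$ be a coordinatewise median of $(\varepsilon_i)_{i\in\mathcal G}$. Each $S_j$ omits at most $D+1$ elements of $\mathcal G$. Hence at least $\lceil n/2\rceil-D-1=h$ of its values lie weakly on each side of $e_t$. It follows that $C_S$ is well defined for every $S\supset S_j$, and that
$$
|c_{S_j,t}-e_t|\le w_{S_j,t}\quad\text{for all }j\in\mathcal G\text{ and all }t.\tag{2}
$$

Second, $C_S$ increases with $S$. Enlarging $S$ weakly lowers $a_{S,t}$ and raises $b_{S,t}$. Since $|x-c_{S,t}|+w_{S,t}=\max(x-a_{S,t},\,b_{S,t}-x)$, it raises every score, and hence $Q_S$. The upper endpoints of $C_S$ are $b_{S,t}+(\bar\rho-1)w_{S,t}+Q_S$, so they rise. The lower endpoints fall in the same way.

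Third, we replace the treated cluster by the controls. For a fixed box $B$, let $\pi_j(B)=P[\rho_j\varepsilon_j\notin B]$. Condition on $(\varepsilon_i)_{i\in\mathcal G}$ and apply Assumption 3 when $0\in C_{\mathcal G}$. By monotonicity,
$$
P[\varepsilon_{m+1}\notin C_{\{1,\dots,m\}}]\le P[\varepsilon_{m+1}\notin C_{\mathcal G}]
\le P[0\notin C_{\mathcal G}]+\frac1n\sum_{j\in\mathcal G}E\,\pi_j(C_{S_j}).\tag{3}
$$
Because $\varepsilon_j$ is independent of $C_{S_j}$, Lemma 3 gives
$$
E\,\pi_j(C_{S_j})\le P[E_j],\qquad E_j=\{\rho_j(\varepsilon_j-c_{S_j})\notin B_{S_j}\}.
$$

Fourth, we count the events $E_j$. Let $y_i=\rho_i\|\varepsilon_i-e\|$. By (2), $y_i\le z_i(S_j)$ for all $i\in S_j$. On $E_j$, (2) also shows that for some $t$,
$$
y_j\ge\rho_j\big(|\varepsilon_{jt}-c_{S_j,t}|-w_{S_j,t}\big)>Q_{S_j}.
$$
Fewer than $r$ of the scores $z_i(S_j)$ exceed $Q_{S_j}$, so $j$ is exceptional. Lemma 1 yields $\sum_jP[E_j]\le r+D$.

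Finally, every $j\in\mathcal G$ with $z_j(\mathcal G)\le Q_{\mathcal G}$ has $\varepsilon_j\in C_{\mathcal G}$, because $\rho_j\ge1$. If $0\notin C_{\mathcal G}$, then in some coordinate all but at most $r-1$ of these errors lie strictly on one side of zero. By Lemma 2, $P[0\notin C_{\mathcal G}]\le\beta_r$. Substituting in (3) proves the theorem. ∎

### B.2 Proof of Theorem 2

Let $I$ be the interval $I_r$ computed from $\mathcal G$ alone, and let $\eta=\varepsilon_{m+1}/\rho$. Since $I\subset I_r$ and $I$ is independent of $\eta$, Lemma 3 bounds the probability of interest by $P[\eta\notin I]$.

For a sum $N$ of $n$ independent Bernoulli variables with means $p_j\le\frac12$, let
$$
\Psi(p_1,\dots,p_n)=P[N\le r-1]+P[N\ge n-r+1].
$$
If $N'$ omits the $j$-th term, then $\partial\Psi/\partial p_j=P[N'=n-r]-P[N'=r-1]$. The ratio $P[N'=s]/\binom{n-1}s$ is proportional to the average product of $s$ of the odds $p_i/(1-p_i)$. These odds are at most one, so the ratio is nonincreasing in $s$. Since $r-1\le n-r$ and $\binom{n-1}{r-1}=\binom{n-1}{n-r}$, the function $\Psi$ is nonincreasing in each $p_j$.

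Write $\Psi(u)$ for its value when all means equal $u\in[0,1]$, and let $T(x)=P[\eta>x]$. Suppose $\eta=x>0$. Then $\eta\notin I$ requires the number of $j\in\mathcal G$ with $\varepsilon_j>x$ to be at most $r-1$ or at least $n-r+1$. Since $T(x)\le P[\varepsilon_j>x]\le\frac12$, this has probability at most $\Psi(T(x))$. Negative $x$ is symmetric. At $\eta=0$, at least $n-r+1$ errors must have the same strict sign, which has probability at most $\Psi(\frac12)$.

Since $T$ is continuous on $[0,\infty)$,
$$
P[\eta\notin I]\le2\int_0^{T(0)}\Psi(u)\,du+\{1-2T(0)\}\Psi(\tfrac12)\le2\int_0^{1/2}\Psi(u)\,du=\frac{2r}{n+1}.
$$
The last step uses $\Psi(u)=\Psi(1-u)$ and $\int_0^1P[\mathrm{Bin}(n,u)=s]\,du=1/(n+1)$.

For equality, let $\eta$ and $\varepsilon_j$, $j\in\mathcal G$, be uniform on $[-1,1]$. Place the other controls at the midpoint of $I$. Then $I_r=I$ and $I^\rho\subset[-\rho,\rho]$. The coverage is the expected half-length of $I$, which is $1-2r/(n+1)$. ∎

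### B.3 Proof of Theorem 3

By Lemma 3 we may take $\rho=1$. Let $N=m+1\ge4$, and write $\varepsilon_i=s_ia_i$, where the signs $s_i$ are independent, fair, and independent of the magnitudes $a_i$. Let $M$ be the mean of all $N$ errors. Call $i$ *flagged* if fewer than $r$ other units are at least as far from $M$. Call it *outward* if it is flagged and $s_i(\varepsilon_i-M)>0$. At most $r$ units are flagged, and we must bound the probability that unit $N$ is.

First, fix the magnitudes, with $a_i=a>b=a_j$. We claim that exchanging $s_i$ and $s_j$ maps each sign pattern in which $j$ is outward to one in which $i$ is outward. By symmetry take $s_j=+$. If $s_i=+$, then $\varepsilon_i>\varepsilon_j>M$ and the claim is immediate.

If $s_i=-$, the interval $J=(2M-b,b)$ contains all but at most $r-1$ of the units other than $j$. After the exchange the mean is $M'=M+2(a-b)/N<a$, and
$$
2M'-a=2M-b-(a-b)(1-4/N)\le2M-b.
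$$
Thus $(2M'-a,a)\supset J$. If $J$ contains $-a$, it also contains $-b$. Hence $i$ is outward, which proves the claim.

Second, fix all magnitudes except those of units $j$ and $N$. Let $\kappa(a,b)$ be the probability that one of these two units is outward when its magnitude is $a$ and the other's is $b$. The claim gives $\kappa(a,b)\ge\kappa(b,a)$ for $a>b$. The conditional probability that $j$ is outward therefore exceeds that for $N$ by
$$
\iint_{a>b}\{\kappa(a,b)-\kappa(b,a)\}\{f_j(a)f(b)-f_j(b)f(a)\}\,da\,db\ge0.
$$
Summing over the units gives $P[N\text{ outward}]\le r/N$.

If $N$ is flagged but not outward, every control of the opposite sign is farther from $M$. There are then at most $r-1$ such controls, which has probability $P[\mathrm{Bin}(m,\frac12)\le r-1]$.

Third, let $r=1$. We extend the injection to patterns in which $j$ is flagged but not outward. By symmetry take $s_j=+$. All other units then lie in $(b,2M-b)$, so $s_i=+$. Reverse both $s_i$ and $s_j$. The new mean $M''$ satisfies
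$$
2M''+a=2M-b+(a+b)(1-4/N)\ge2M-b.
$$
All units other than $i$ now lie in $(-a,2M''+a)$, so $i$ is flagged and $j$ is not. This pattern was not an image in the first step, since images with $s_i=s_j$ have $j$ flagged. The second step therefore applies with "flagged" in place of "outward", and gives the bound $1/N$. ∎

### B.4 Proof of Theorem 4

Set all coordinates but the first to zero, and set the errors outside $\mathcal G$ to zero. Split $\mathcal G$ into $g=\lceil n/(D+1)\rceil$ groups of size at most $D+1$.

Let $U_0,\dots,U_g$ be uniform on $[-1,1]$ and $L_0,\dots,L_g$ uniform on $\{1,\dots,J\}$, all independent. For positive constants $R_1,\dots,R_J$, let $\xi_i=R_{L_i}U_i$. Give each control in group $i$ the error $\xi_i$, and give the treated cluster the error $(\min_j\rho_j)\xi_0$. The $\xi_i$ are i.i.d. with a symmetric unimodal density, so all the stated assumptions hold.

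Choose the $R_l$ successively. By dominated convergence, $R_l$ can be taken so large that the test rejects with conditional probability at least $1-1/J$, given $L_0=l$ and any values of $L_1,\dots,L_g$ below $l$. The size is therefore at least
$$
(1-1/J)\,P\big[L_0>\max_{i\ge1}L_i\big].
$$
This tends to $1/(g+1)$ as $J\to\infty$. ∎

### B.5 Proof of Theorem 5

By Lemma 3 we may take $m=n$ and $\rho=1$. Write $\eta=\varepsilon_{m+1}$ and $W=\varepsilon_{(n)}-\varepsilon_{(1)}$. Define
$$
R=\log\frac{\max_j|\eta-\varepsilon_j|}{\min_j|\eta-\varepsilon_j|}\quad\text{if }\eta\notin I_1,
$$
and $R=\infty$ otherwise. The interval $[\varepsilon_{(1)}-\lambda W,\varepsilon_{(n)}+\lambda W]$ misses $\eta$ exactly when $R<u$. This has probability at most $E(v-R)_+/(v-u)$.

First, we reduce to identically distributed controls. Note that
$$
(v-R)_+=\sum_\pm\int_{\mathbb R}\prod_{j=1}^n1\big[e^t\le\pm(\eta-\varepsilon_j)\le e^{t+v}\big]\,dt .
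$$
Given $\eta$, the expectation of the product is a product of probabilities $p_j$, and $\prod_jp_j\le n^{-1}\sum_jp_j^n$. Hence
$$
E(v-R)_+\le\frac1n\sum_{j=1}^n\int_0^vP_j[R<s]\,ds,
$$
where under $P_j$ all controls have the distribution $F_j$ of $\varepsilon_j$. It remains to show $P_j[R<s]\le p(s)$.

Second, we may give $\eta$ the distribution $F_j$. Let $\gamma=1/(e^s-1)$ and $V=\varepsilon_{(n)}+\gamma W$. Given $\eta=x$, the event $R<s$ has probability $\psi(x)=P_j[V<x]+P_j[V<-x]$.

The map that subtracts $2V$ from every control is a reflection on each line parallel to $(1,\dots,1)$. It preserves Lebesgue measure and sends $V$ to $-V$. When $V<0$ it does not increase any $|\varepsilon_i|$, because $\varepsilon_i\le V$, so it does not lower the joint density. Thus the density of $V$ at $x>0$ is at least its density at $-x$, and $\psi$ is nondecreasing in $|x|$. By Assumption 4, replacing the distribution of $\eta$ by $F_j$ can only increase $E\psi(\eta)$.

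Third, we compare with exponential variables, as in Barlow and Proschan (1966). The function $\Lambda=-\log(1-F_j)$ is convex, and the $Z_i=\Lambda(\varepsilon_i)$ are standard exponential. Convexity gives $\Lambda(V)\ge Z_{(n)}+\gamma(Z_{(n)}-Z_{(1)})$. Since exponential spacings are independent,
$$
P_j[\eta>V]=E\,e^{-\Lambda(V)}\le\frac n{n+1}\prod_{i=1}^{n-1}\frac i{i+1+\gamma}=\frac{p(s)}2.
$$
The lower endpoint is symmetric. ∎

### B.6 Proof of Theorem 6

(i) Give $\varepsilon_{m+1}$ the average of the distributions of $\rho_j\varepsilon_j$, $j\in\mathcal G$. This distribution satisfies Assumption 3 and is symmetric unimodal. Centering $C$ at zero can only raise its coverage, so the coverage is at most $E[H(L)]$. For $d=1$, $H$ is concave, so $H(E[L])\ge1-\alpha$.

(ii) Since $n/(D+1)\to\infty$ and $K$ is positive on $[0,\frac12)$, the chosen $r$ satisfies $r/n\to\alpha$. Any average over $\mathcal G$ of indicators $1[\varepsilon_j\in B_j]$ has variance at most $(D+1)/n\to0$. The other controls are a vanishing fraction of the sample.

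Fix $\delta>0$ and let $x=q_\infty+1$. A cube of half-width $x$ is covered by $\lceil x/\delta\rceil^d$ cubes of half-width $\delta$. By Assumption 2 and $\rho_j\ge1$,
$$
\frac1n\sum_{j\in\mathcal G}P[\|\varepsilon_j\|\le\delta]\ge\lceil x/\delta\rceil^{-d}H(x).
$$
The right side is bounded away from zero for large $m$. By symmetry, the expected fractions of errors above $\delta$ and below $-\delta$ in coordinate $t$ are each bounded away from $\frac12$. Since $h/m\to\frac12$, both $a_t$ and $b_t$ tend to zero in probability.

It follows that $\max_j\big|z_j-\rho_j\|\varepsilon_j\|\big|\to0$ in probability. The $r$-th largest of the $\rho_j\|\varepsilon_j\|$ tends to $q_\infty$, by the variance bound applied at $q_\infty\pm\delta$.

(iii) Let $F$ be the error distribution and $\phi$ the inverse of $-\log(1-F)$. Then $\phi$ is increasing and concave, $\phi(\log2)=0$, and $\phi(\log(2/\alpha))=q/\rho$. The $r$-th largest of $m$ standard exponentials has mean
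$$
\sum_{i=r}^m\frac1i\le\tau:=\log\frac{m+1/2}{r-1/2},
$$
and $\tau\ge\log(2/\alpha)$. By symmetry, Jensen's inequality and concavity, the expected half-length is
$$
\rho\,E[\varepsilon_{(m+1-r)}]\le\rho\,\phi(\tau)\le q\,\frac{\tau-\log2}{\log(1/\alpha)}.\qquad∎
$$

### B.7 Proof of Theorem 7

By Lemma 2, $P[0\notin M]\le\beta_\ell$. Let $y_j=s_j(\varepsilon_j)$, and let $Q_S$ be the $r$-th largest of $(y_i)_{i\in S}$. If $0\in M$ and $\Delta$ is missed, then $y_{m+1}>Q_{\mathcal G}$. Assumption 1, (1) and $Q_{\mathcal G}\ge Q_{S_j}$ give
$$
P[y_{m+1}>Q_{\mathcal G}]\le\frac1n\sum_{j\in\mathcal G}P[y_j>Q_{S_j}].
$$
By Lemma 1, the right side is at most $(r+D)/n$. ∎

## References

Abadie, A., A. Diamond and J. Hainmueller (2010). Synthetic control methods for comparative case studies. *JASA* 105, 493–505.

Alvarez, L. and B. Ferman (2023). Inference in difference-in-differences with few treated units and spatial correlation. arXiv:2006.16997.

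Alvarez, L., B. Ferman and K. Wüthrich (2025). Inference with few treated units. arXiv:2504.19841.

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. AMS* 6, 170–176.

Bakirov, N. K. and G. J. Székely (2006). Student's $t$-test for Gaussian scale mixtures. *J. Math. Sci.* 139, 6497–6505.

Barber, R. F., E. J. Candès, A. Ramdas and R. J. Tibshirani (2021). Predictive inference with the jackknife+. *Ann. Statist.* 49, 486–507.

Barlow, R. E. and F. Proschan (1966). Tolerance and confidence limits for classes of distributions based on failure rate. *Ann. Math. Statist.* 37, 1593–1601.

Berger, R. L. and D. D. Boos (1994). P values maximized over a confidence set for the nuisance parameter. *JASA* 89, 1012–1016.

Birnbaum, Z. W. (1948). On random variables with comparable peakedness. *Ann. Math. Statist.* 19, 76–81.

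Conley, T. G. and C. R. Taber (2011). Inference with "difference in differences" with a small number of policy changes. *Rev. Econ. Stat.* 93, 113–125.

Ferman, B. and C. Pinto (2019). Inference in differences-in-differences with few treated groups and heteroskedasticity. *Rev. Econ. Stat.* 101, 452–467.

Hagemann, A. (2024). Inference with a single treated cluster. Working paper.

Hoeffding, W. (1956). On the distribution of the number of successes in independent trials. *Ann. Math. Statist.* 27, 713–721.

Janson, S. (2004). Large deviations for sums of partly dependent random variables. *Random Structures Algorithms* 24, 234–248.

Lau, C. P. and X. Li (2025). Cluster-robust inference with a single treated cluster using the $t$-test. arXiv:2511.05710.

Lei, L. and T. Sudijono (2024). Inference for synthetic controls via refined placebo tests. arXiv:2401.07152.

Liu, Z. and Y. Xu (2026). Unit-level conformal inference for panel counterfactuals. arXiv:2611.19209.

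Pratt, J. W. (1964). Robustness of some procedures for the two-sample location problem. *JASA* 59, 665–680.

Sen, P. K. (1970). A note on order statistics for heterogeneous distributions. *Ann. Math. Statist.* 41, 2137–2139.

Vovk, V., A. Gammerman and G. Shafer (2005). *Algorithmic Learning in a Random World.* Springer.

Wilks, S. S. (1941). Determination of sample sizes for setting tolerance limits. *Ann. Math. Statist.* 12, 91–96.
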